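\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathcal{P}_S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oo}{(1+o(1))}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{Parisian ruin over a finite-time horizon with long delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $R_u(t)=u+ct-X(t)$ be a Gaussian risk process. We study the Parisian ruin probability
\[
\PS(u,T_u)=\pk{\inf_{t\in[0,S]}\sup_{s\in[t,t+T_u]}R_u(s)<0}
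\]
as $u\to\infty$. For processes of local Hurst index $\alpha/2<1/2$, D\c{e}bicki, Hashorva and Ji found its exact asymptotics for delays $T_u=O(u^{-2/\alpha})$. We find the exact asymptotics for all longer bounded delays, constant ones included, for a class of processes containing fractional Brownian motion. For fractional Brownian motion we cover every Hurst index. We also obtain the exact tail asymptotics of the infimum of a rough fractional Brownian motion over an interval.

\section{Introduction}
Let $\{X(t),t\ge0\}$ be a centered Gaussian process with continuous paths, describing the aggregate claims of an insurer. With initial capital $u$ and premium rate $c>0$, the surplus is $R_u(t)=u+ct-X(t)$. Parisian ruin occurs when the surplus stays negative for a prescribed time $T_u>0$. For a horizon $S\in(0,\infty)$ its probability is
\[
\PS(u,T_u)=\pk{\inf_{t\in[0,S]}\sup_{s\in[t,t+T_u]}R_u(s)<0}.
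\]
See \cite{DW,LCP} for this notion in L\'evy models.

The Gaussian problem was studied by D\c{e}bicki, Hashorva and Ji \cite{DHJ}. Their main result, Theorem 3.3, gives the exact asymptotics of $\PS(u,T_u)$ when $T_u$ vanishes fast enough. For the standard fractional Brownian motion (fBm) $B_\alpha$, with $\Var B_\alpha(t)=|t|^\alpha$, it requires that $u^{2/\alpha}T_u$ has a finite limit if $\alpha\le1$, and that $u^2T_u\to0$ if $\alpha>1$. Constant delays are left open in \cite[Remark 3.6]{DHJ}. The Pickands method used there has since been extended to other processes, see e.g.\ \cite{Nov,ISN}.

The obstacle for longer delays is the probability
\[
p_u(a,b)=\pk{\inf_{t\in[a,b]}\bigl(X(t)-ct\bigr)>u}.
\]
For $c=0$ its logarithmic asymptotics is governed by an optimal measure \cite{AMS}. Exact asymptotics are known for Brownian motion \cite{DHJ,DHM}, for smooth processes \cite{CS}, and under local conditions when the most likely path touches the level at finitely many points \cite{DHN}. The last case includes fBm with $\alpha>1$. For fBm with $\alpha<1$ the optimal measure charges the whole interval \cite{HN}. The best result we know of in that case is due to D\c{e}bicki, Hashorva and Novikov \cite[Proposition 2.2]{DHN}, with the lower bound going back to \cite{WCS}: for $c=0$ and some positive $\sigma,D_\pm$,
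\begin{equation}\label{known}
-D_+u^{\frac2{2+\alpha}}\le \ln p_u(a,b)+\frac{u^2}{2\sigma^2}\le -D_-u^{\frac2{2+\alpha}}\qquad\text{for large }u .
\end{equation}

In this paper we determine both $p_u(a,b)$ and $\PS(u,T_u)$ up to a factor $1+o(1)$. For example, for fBm with $\alpha<1$ and a constant delay $T>0$,
\[
\PS(u,T)=K_0\,u^{-\frac{(1+\alpha)^2}{4}}\exp\left(-\frac{(u+c\bar t)^2}{2\sigma^2}-K_1u^{\frac{2}{2+\alpha}}\right)\oo .
\]
Here $\sigma$ and $\bar t$ are explicit, and each of $K_0,K_1$ is explicit up to a positive factor depending only on $\alpha$. The general formula holds in the whole range $u^{-2/\alpha}\ll T_u=O(1)$, so it begins where that of \cite{DHJ} ends.

As in \cite{WCS}, a change of measure leads to the partition function of a path which is kept positive and penalized by a weighted area. We vary the weight by smooth time changes, in the spirit of the loop equations of random matrix theory \cite{Joh}. This shows that, apart from an explicit boundary factor, the partition function depends asymptotically on a single integral of the weight. A correlation inequality then shows that the dependence is exponential. That step is a variant of the sprinkling used for the Gaussian free field, see e.g.\ \cite{PR}. Positive association for rough fBm is also exploited in \cite{Mo}.

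Section 2 contains the assumptions, the constants and the theorem on the infimum. The results on Parisian ruin are in Section 3 and the proofs in Section 4. The Appendix (Section 5) proves the asymptotics of the partition function.

\section{Preliminaries}
Unless stated otherwise, $\alpha\in(0,1)$. We put
\[
H=\frac\alpha2,\quad \theta=H+\frac12,\quad \gamma=\frac1{1+H},\quad k=\frac{\cos\pi H}{\pi},\quad w(x)=(1-x^2)^{-\theta},\quad W=\int_{-1}^1w(x)dx,
\]
and $\ip{f,g}=\int_{-1}^1fgw\,dx$. The letters $C,\ve$ denote positive constants which may change from line to line. We write $\Psi$ and $\varphi$ for the standard normal tail and density. For $0\le a\le b$ let
\[
\sigma^2(a,b)=\min_\pi\Var\int X(t)\pi(dt),
\]
where $\pi$ runs over the probability measures on $[a,b]$. A minimizer is called optimal. If the potential $t\mapsto\Cov(X(t),\int Xd\pi)$ is constant on $[a,b]$, then $\pi$ is optimal, and the converse holds when $\pi$ has full support; see \cite{AMS,HN}.

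Fix $S>0$ and $T\ge0$, which will be the limit of $T_u$.

{\bf Assumption B1}. For $s,t$ in a neighborhood of $[S,S+T]$,
\[
\Cov(X(s),X(t))=G(s,t)-\tfrac12|t-s|^\alpha
\]
with $G\in C^\infty$. Further, $\Var\int Xd\pi>0$ for every nonzero finite signed measure $\pi$ on $[S,S+T]$.

{\bf Assumption B2}. If $T>0$, the optimal measure of $[S,S+T]$, mapped affinely onto $[-1,1]$, has a density $\psi w$ with $\psi$ continuous and positive on $[-1,1]$.

{\bf Assumption B3}. The function $t\mapsto\sigma^2(t,t+T)$ is maximal on $[0,S]$ only at $S$, and has a positive derivative there.

We shall see that fBm satisfies B1--B3 for all $S$ and $T$. The covariance also has the form in B1 for sub-fractional Brownian motion, for a suitable multiple of bifractional Brownian motion, and after adding an independent process with smooth covariance. For $T=0$ the remaining conditions concern only the variance function.

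Next we define two constants. Let $\Q$ be the $\sigma$-finite law of $Y(x)=z+B_\alpha(x)$, $x\in[-1,1]$, where $z$ is distributed according to Lebesgue measure on $\R$, independently of the two-sided fBm $B_\alpha$. For a positive continuous function $\mu$ on $[-1,1]$ set
\[
Z(\mu)=\Q\bigl[e^{-\ip{\mu,Y}};\,Y\ge0\text{ on }[-1,1]\bigr],\qquad N(\mu)=\int_{-1}^1(\mu w)^\gamma dx .
\]
Identifying a number with a constant function, define
\begin{equation}\label{const}
\kappa_\alpha=-\lim_{\lambda\to\infty}\frac{\ln Z(\lambda)}{N(\lambda)},\qquad
\mathcal C_\alpha=\lim_{\lambda\to\infty}\lambda^{\theta^2}e^{\kappa_\alpha N(\lambda)}Z(\lambda).
\end{equation}
Lemma \ref{key} shows that both limits exist in $(0,\infty)$.

Let $\mathsf p_0,\mathsf p_1,\dots$ be the orthonormal polynomials for $\ip{\cdot,\cdot}$, that is, the normalized Gegenbauer polynomials of index $-H$. By a formula of P\'olya and Szeg\H{o} \cite{PS},
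\begin{equation}\label{PSz}
\int_{-1}^1|x-x'|^\alpha \mathsf p_n(x')w(x')dx'=\frac{\Gamma(n-\alpha)}{k\,\Gamma(-\alpha)\,n!}\,\mathsf p_n(x),\qquad |x|\le1,\ n\ge0.
\end{equation}
Put $A_0=0$ and $A_n=-2k\Gamma(-\alpha)n!/\Gamma(n-\alpha)\asymp n^{2\theta}$ for $n\ge1$. By \eqref{PSz}, the coordinates $\xi_n=\ip{Y,\mathsf p_n}$ have a product law under $\Q$: the law of $\xi_0/\sqrt W$ is Lebesgue measure, and $\xi_n$ is centered normal with variance $1/A_n$ for $n\ge1$.

Each derivative of $\mathsf p_n$ grows at most polynomially in $n$, uniformly on $[-1,1]$. By Jackson's theorem on polynomial approximation,
\begin{equation}\label{jack}
|\ip{\mathsf p_i,g\mathsf p_j}|\le C_l\|g\|_{C^l}(1+|i-j|)^{-l},\qquad l\ge0 .
\end{equation}
In particular, a function is smooth if and only if its coefficients decay faster than every power.

Finally, consider an interval $[a,b]$, $a<b$, parametrized as $t=m+rx$ with $m=(a+b)/2$ and $r=(b-a)/2$. Lemma \ref{matrix} shows that under B1--B2, for $(a,b)$ near $(S,S+T)$, it has an optimal measure $\psi(x)w(x)dx$ with $\psi=\psi_{a,b}$ smooth and positive. Write $\sigma=\sigma(a,b)$ and
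\[
\bar t=m+r\ip{\psi,x},\qquad \lambda=\frac{ur^H}{\sigma^2},\qquad
\mathcal D=\det\Bigl(\delta_{ij}+r^{-\alpha}\sqrt{A_iA_j}\,G_{ij}\Bigr)_{i,j\ge1},
\]
where $G_{ij}$ are the coefficients of $G(m+rx,m+rx')$ in the basis $\mathsf p_i(x)\mathsf p_j(x')$. Let $\mathcal E$ be the squared Cameron--Martin norm of $t\mapsto t-\bar t$ for $X$ restricted to $[a,b]$. Set
\[
\Theta_u(a,b)=\frac{\mathcal C_\alpha r^H}{\sigma\sqrt{2\pi\mathcal D}}\bigl(\lambda^2\psi(-1)\psi(1)\bigr)^{-\theta^2/2}
\exp\left(-\frac{(u+c\bar t)^2}{2\sigma^2}-\frac{c^2\mathcal E}2-\kappa_\alpha N(\psi)\lambda^\gamma\right).
\]
The following theorem sharpens \eqref{known} to exact asymptotics, uniformly over shrinking intervals.

\begin{theo}\label{inf}
Assume B1--B2 and let $c\in\R$. There is a neighborhood $\mathcal U$ of the point $(S,S+T)$ such that, uniformly over $(a,b)\in\mathcal U$ with $a<b$,
\[
p_u(a,b)=\Theta_u(a,b)\bigl(1+O(\lambda^{-\ve})\bigr)\qquad\text{as }\lambda\to\infty .
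\]
\end{theo}

\section{Main Results}
\subsection{Exact asymptotics}
\begin{theo}\label{main}
Assume B1--B3. If $T_u\to T\in[0,\infty)$ and $u^{2/\alpha}T_u\to\infty$, then, as $u\to\infty$,
\[
\PS(u,T_u)=\frac{\partial_a\sigma^2}{\partial_a\sigma^2+\partial_b\sigma^2}\;\Theta_u(S,S+T_u)\oo,
\]
where the derivatives are evaluated at $(a,b)=(S,S+T_u)$.
\end{theo}

\subsection{Fractional Brownian motion}
For fBm all quantities other than \eqref{const} can be computed. We include the much simpler case $\alpha\ge1$.

\begin{korr}\label{fbm}
Let $X=B_\alpha$ with $\alpha\in(0,2]$, and let $T_u>0$ be bounded. As $u\to\infty$:

(i) If $\alpha<1$ and $u^{2/\alpha}T_u\to\infty$, then
\begin{align*}
\PS(u,T_u)={}&\frac{\psi(-1)^2}{\psi(-1)^2-\psi(1)^2}\cdot\frac{\mathcal C_\alpha r^H}{\sigma\sqrt{2\pi}}\bigl(\lambda^2\psi(-1)\psi(1)\bigr)^{-\theta^2/2}\\
&\times\exp\left(-\frac{(u+c\bar t)^2}{2\sigma^2}-\frac{c^2kWr^{2-\alpha}}{\alpha(2-\alpha)}-\kappa_\alpha N(\psi)\lambda^\gamma\right)\oo .
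\end{align*}
Here $r=T_u/2$, $\lambda=ur^H/\sigma^2$ and, with $y=1+S/r$ and $Q=\alpha\int_1^y(z^2-1)^{\theta-1}dz$,
\begin{equation}\label{expl}
\begin{gathered}
\psi(x)=k\left(\frac{(y^2-1)^\theta}{y+x}-Q\right),\qquad
\sigma^2=\frac{kW}2r^\alpha\bigl((y^2-1)^\alpha-Q^2\bigr),\\
\bar t=kWr\bigl((y^2-1)^\theta-yQ\bigr).
\end{gathered}
\end{equation}

(ii) If $\alpha=1$ and $u^2T_u\to\infty$, then, with $K_{c,\tau}=2\varphi(c\sqrt\tau)/\sqrt\tau-2c\Psi(c\sqrt\tau)$,
\[
\PS(u,T_u)=K_{c,T_u}\frac Su\,\Psi\left(\frac{u+cS}{\sqrt S}\right)\oo .
\]

(iii) If $\alpha>1$, then $\PS(u,T_u)=\Psi\bigl((u+cS)/S^{\alpha/2}\bigr)\oo$.
\end{korr}

Along a subsequence, every bounded delay falls under either Corollary \ref{fbm} or \cite[Corollary 3.5]{DHJ}. Part (ii) shows that the lower bound of \cite[Theorem 3.1]{DHJ} is sharp for Brownian motion.

For short delays and $\alpha<1$, the asymptotics in \cite{DHJ} involves the generalized Pickands constant
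\[
\widetilde{\mathcal H}_\alpha(L)=\lim_{n\to\infty}\frac1n\mathbb E\exp\Bigl(\sup_{t\in[0,n]}\inf_{s\in[0,L]}\bigl(\sqrt2B_\alpha(t-s)-|t-s|^\alpha\bigr)\Bigr).
\]
Matching the two regimes gives its decay.

\begin{korr}\label{pick}
Let $\alpha<1$ and $\ell=\sqrt2(L/2)^{H}$. As $L\to\infty$,
\[
\widetilde{\mathcal H}_\alpha(L)=\frac{\alpha2^{1/\alpha}\mathcal C_\alpha W^{\theta^2}}{8kW}\,\ell^{\,3-\frac2\alpha-\theta^2}\exp\left(-\frac{\ell^2}{4kW}-\kappa_\alpha N(\ell/W)\right)\oo .
\]
\end{korr}
The leading term of the exponent agrees with the one found in \cite[Theorem 2.6]{DHN2} for the expected infimum of a Brown--Resnick process.

\begin{remark}
Assumption B1 is more restrictive than the local assumptions of \cite{DHJ}, and unbounded delays are not treated. We do not know closed forms for $\kappa_\alpha$ and $\mathcal C_\alpha$.
\end{remark}

\section{Proofs}
\subsection{Proof of Theorem \ref{inf}}
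Put $\widetilde X(x)=r^{-H}X(m+rx)$. We use the coordinates $(m,r)$, so that $\partial_m=\partial_a+\partial_b$ and $\partial_r=\partial_b-\partial_a$.

\begin{lem}\label{matrix}
Under B1--B2 the following hold uniformly for $a<b$ with $(a,b)$ in a neighborhood $\mathcal U$ of $(S,S+T)$.

(i) There is an optimal measure $\psi w\,dx$ with $\psi$ bounded in $C^\infty[-1,1]$. The quantities $\psi,\sigma,\mathcal D$ are bounded away from $0$. Moreover $\psi,\sigma,\mathcal D$, and their images under $\partial_m$ and $r\partial_r$, are bounded and continuous.

(ii) We have $\sigma^2=G(m,m)-r^\alpha/(2kW)+O(r^{2-\alpha})$ and $\mathcal E=O(r^{2-\alpha})$. The $O$-terms keep their order under $\partial_m$ and $r\partial_r$. Also $\psi=1/W+O(r^{1-\alpha})$.

(iii) The law of $\widetilde X$ has the $\Q$-density $r^H(2\pi\sigma^2\mathcal D)^{-1/2}e^{-\mathfrak q(Y)}$, where $|\mathfrak q(Y)|\le C\ip{1,|Y|}^2$.

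(iv) The function $h(x)=r^{-H}(u+cm+crx)$ equals $\Cov(\widetilde X(x),\ip{\mu,\widetilde X})$, where $\mu=\lambda(\psi+O(1/u))$ in $C^\infty[-1,1]$. Its squared Cameron--Martin norm is $(u+c\bar t)^2/\sigma^2+c^2\mathcal E$.
\end{lem}

\begin{proof}
Let $d_0=r^H$, $d_n=\sqrt{A_n}$ for $n\ge1$, and $\zeta_n(f)=d_n\ip{f,\mathsf p_n}$. By \eqref{PSz}, the covariance matrix $M$ of $\zeta(\widetilde X)$ has entries
\[
M_{00}=G_{00}-\frac{r^\alpha}{2k},\qquad M_{0j}=r^{-H}d_jG_{0j},\qquad M_{ij}=\delta_{ij}+r^{-\alpha}d_id_jG_{ij},\qquad i,j\ge1 .
\]
Denote the last block by $M'$ and the vector $(M_{0j})_{j\ge1}$ by $\mathbf v$. Call an array \emph{rapid} if its entries decay faster than every power of the indices, uniformly in $(m,r)$.

Since $\ip{\mathsf p_j,1}=0$ for $j\ge1$, the numbers $G_{0j}/r$ and $G_{ij}/r^2$ are coefficients of difference quotients of $G$. These quotients are smooth in $(m,r,x,x')$ up to $r=0$. Hence $r^{H-1}\mathbf v$ and $r^{\alpha-2}(M'-I)$ are rapid, as are their derivatives in $m$ and $r$. Also $G_{00}$ is smooth and even in $r$, with value $WG(m,m)$ at $r=0$. In particular $M-I$ is compact and norm continuous up to $r=0$.

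At $(a,b)=(S,S+T)$ the operator $M$ is invertible. If $T=0$, it equals $\operatorname{diag}(W\Var X(S),1,1,\dots)$. If $T>0$, a null vector $z=(I-M)z$ is rapid, and B1 applied to the density $w\sum d_nz_n\mathsf p_n$ gives $z=0$. Thus $M^{-1}$ and $M'^{-1}$ are bounded on a neighborhood $\mathcal U$. The identity
\[
M^{-1}-I=-(M-I)+(M-I)M^{-1}(M-I)
\]
shows that $M^{-1}-I$ is rapid. The same holds for $M'^{-1}-I$, and for the images of both under $\partial_m$ and $r\partial_r$.

Define
\[
\psi=\frac1W-\frac{r^{-H}}{\sqrt W}\sum_{j\ge1}d_j(M'^{-1}\mathbf v)_j\,\mathsf p_j .
\]
Then $\ip{\psi,1}=1$, and $\sqrt Wr^H\ip{\psi,\widetilde X}$ is the residual in the regression of $\zeta_0$ on $(\zeta_j)_{j\ge1}$. So $\psi w$ has constant potential.

If $T>0$, the difference between this measure at $(S,S+T)$ and the measure in B2 has zero mass and constant potential. It therefore vanishes by B1. If $T=0$, we use $\psi=1/W+O(r^{1-\alpha})$. In both cases $\psi$ is bounded away from $0$ after shrinking $\mathcal U$, and so $\psi w$ is optimal. Consequently
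\[
W\sigma^2=M_{00}-\mathbf v^\top M'^{-1}\mathbf v,\qquad \det M=W\sigma^2\mathcal D .
\]

In the Cameron--Martin space of $X$ on $[a,b]$, the inner product of $f$ with the constant $1$ is $\sigma^{-2}$ times the mean of $f$ under the optimal measure. Hence $t-\bar t$ is orthogonal to constants. This gives the norm in (iv). It also shows that $\mathcal E$ is the least squared norm of $t-t_0$ over $t_0\in\R$. Minimizing $\zeta^\top M^{-1}\zeta$ over $\zeta_0$, we get
\begin{equation}\label{E}
\mathcal E=r^{2-\alpha}A_1\ip{x,x}(M'^{-1})_{11}.
\end{equation}
These formulas prove (i) and (ii).

Under $\Q$ the variable $\zeta_0$ has law $d\zeta_0/(r^H\sqrt W)$, and the other $\zeta_j$ are independent standard normal. As $M-I$ is of trace class, the density formula for Gaussian measures gives (iii) with $2\mathfrak q=\zeta_0^2+\zeta^\top(M^{-1}-I)\zeta$. The bound on $\mathfrak q$ follows from $|\zeta_n(Y)|\le d_n\|\mathsf p_n\|_\infty\ip{1,|Y|}$.

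For (iv) take $\mu=\sum d_n(M^{-1}\zeta(h))_n\mathsf p_n$. The constant part of $h$ contributes $\lambda(1+cm/u)\psi$. The linear part contributes $O(r^{1-H})=O(\lambda/u)$.
\end{proof}

By Lemma \ref{matrix} and the Cameron--Martin formula,
\[
p_u(a,b)=\frac{r^H}{\sigma\sqrt{2\pi\mathcal D}}\exp\left(-\frac{(u+c\bar t)^2}{2\sigma^2}-\frac{c^2\mathcal E}2\right)\Q\bigl[e^{-\ip{\mu,Y}-\mathfrak q(Y)};Y\ge0\bigr],
\]
where we used $\Q(\min Y=0)=0$. Since $u\ge\lambda/C$, Lemma \ref{key} applies to $\mu$, and $N(\mu)=\lambda^\gamma N(\psi)+O(\lambda^{\gamma-1})$. It remains to remove $\mathfrak q$.

Fix a large $K$. If $Y\ge0$ and $\ip{\mu,Y}\le K\lambda^\gamma$, then $\mathfrak q(Y)=O(\lambda^{2\gamma-2})$. If $Y\ge0$ and $\ip{\mu,Y}>K\lambda^\gamma$, then $e^{-\ip{\mu,Y}}\le e^{-K\lambda^\gamma/2-|\xi_0|}$ for large $\lambda$. The variable $\xi_0$ has a uniformly bounded density under $\Q$. The same is true under $e^{-\mathfrak q}\Q$, because $\ip{\widetilde X,\mathsf p_0}$ has variance $r^{-\alpha}M_{00}$. Thus the second region contributes $O(e^{-K\lambda^\gamma/2})$, with or without $\mathfrak q$. As $Z(\mu)\ge e^{-C\lambda^\gamma}$, the last factor in the display is $Z(\mu)(1+O(\lambda^{-\ve}))$. The claim follows from Lemma \ref{key}. \QED

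\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{matrix}, the remainder $\mathcal R=\ln\Theta_u+u^2/(2\sigma^2)$ satisfies $\partial_m\mathcal R=O(u)$ and $r\partial_r\mathcal R=O(\lambda)$ for $\lambda\ge1$. Moreover $\partial_a\sigma^2\asymp r^{\alpha-1}$ near $(S,S+T)$. For $T=0$ this follows from Lemma \ref{matrix}(ii), which gives
\begin{equation}\label{da}
\partial_a\sigma^2\sim\frac H{2kW}r^{\alpha-1},\qquad r\to0 .
\end{equation}
For $T>0$ it follows from B3 and $\partial_b\sigma^2\le0$.

From now on $\lambda$ and $\sigma$ refer to $[S,S+T_u]$, so $\lambda\to\infty$. At this interval put
\[
\Lambda=\frac{u^2\partial_a\sigma^2}{2\sigma^4}\asymp\frac{\lambda^2}{T_u},\qquad \Lambda_0=\frac{u^2\partial_m\sigma^2}{2\sigma^4}\asymp u^2,\qquad\Theta=\Theta_u(S,S+T_u).
\]
Then $\Lambda_0\le\Lambda$, and we must show $\PS(u,T_u)\sim\Theta\Lambda/\Lambda_0$. Uniformly for $a=S+o(1)$ and $b-a=T_u\oo$,
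\begin{equation}\label{der}
\partial_a\ln\Theta_u=\Lambda\oo,\qquad\partial_m\ln\Theta_u=\Lambda_0\oo,\qquad\partial_b\ln\Theta_u=O(\Lambda).
\end{equation}
There is also $h_0>0$ such that $\partial_m\ln\Theta_u\ge u^2/C$ for such lengths and all $a\in[S-h_0,S]$.

Fix $\eta\in(0,1)$, and set $\delta=\eta/\Lambda=o(T_u)$, $t_j=S-j\delta$ and $J=\lceil1/(u\delta)\rceil$. For $T'\in\{T_u,T_u-\delta\}$ let
\[
E_j(T')=\{X(t)-ct>u\text{ for all }t\in[t_j,t_j+T']\},\qquad F_j(T')=E_j(T')\setminus E_{j+1}(T').
\]
Since $\delta<T'$, we have $\pk{F_j(T')}=p_u(t_j,t_j+T')-p_u(t_{j+1},t_j+T')$. Theorem \ref{inf} and \eqref{der} give, uniformly in $0\le j<J$,
\[
\pk{F_j(T')}\sim(1-e^{-\eta})\pk{E_j(T')},\qquad \pk{E_j(T')}\sim\Theta_u(S,S+T')e^{-\Lambda_0j\delta\oo}.
\]
As $\Lambda_0\delta\le\eta$ and $\Lambda_0J\delta\to\infty$, summation yields
\begin{equation}\label{single}
\sum_{j<J}\pk{F_j(T')}\sim\frac{1-e^{-\eta}}{1-e^{-\Lambda_0\delta}}\Theta_u(S,S+T')=\frac{\Lambda}{\Lambda_0}\Theta\,(1+O(\eta)).
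\end{equation}

\underline{Upper bound.} Say that ruin starts at $t$ if $R_u<0$ on $[t,t+T_u]$. For $t^*\in[0,S-h_0]$, B3 provides a probability measure $\pi$ on $[0,1]$ such that $\int X(t^*+Tx)\pi(dx)$ has variance less than $\sigma^2(S,S+T)$. The continuous Gaussian field $(t,\tau)\mapsto\int X(t+\tau x)\pi(dx)$ keeps this property on a compact neighborhood of $(t^*,T)$. It exceeds $u$ at $(t,T_u)$ if ruin starts at $t$. By the Borell--TIS inequality and compactness, ruin starts in $[0,S-h_0]$ with probability at most $\exp(-(1+\ve)u^2/(2\sigma^2))=o(\Theta)$.

If ruin starts in $[t_{j+1},t_j]$, then $E_j(T_u-\delta)$ occurs. For $j\ge J$ with $t_j\ge S-h_0$, each of these events has probability at most $Ce^{-u/C}\Theta$. Their number is polynomial in $u$, so they contribute $o(\Theta)$. Finally, $\bigcup_{j<J}E_j\subset E_J\cup\bigcup_{j<J}F_j$. The upper bound follows from \eqref{single} on letting $u\to\infty$ and then $\eta\to0$.

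\underline{Lower bound.} Take $T'=T_u$, so that each $F_j$, $j<J$, implies ruin. Let $i<j<J$ and $\Delta=t_i-t_j$. On $F_i$ the surplus is nonnegative somewhere in $[t_{i+1},t_i]$. Hence $F_i\cap F_j=\emptyset$ if $\Delta\le T_u$. Since $\Delta\le1/u$, this finishes the proof when $T>0$.

Suppose that $T=0$ and $\Delta>T_u$. Let $\pi_i,\sigma_i,\bar t_i$ refer to the optimal measure of $[t_i,t_i+T_u]$. The signed measure $\pi=\pi_i-\pi_j$ has zero mass and lives on an interval of length $2\Delta$. As $\psi\to1/W$, we have $\int t\,d\pi=\Delta+o(T_u)$.

Linear functions on $[-1,1]$ are Cameron--Martin shifts for $\Q$. By scaling and the Cauchy--Schwarz inequality, it follows that $\Var\int B_\alpha d\pi\ge C^{-1}\Delta^{\alpha-2}(\int t\,d\pi)^2$. Thus
\[
\Var\int Xd\pi=\Var\int B_\alpha d\pi+\iint G\,d\pi\,d\pi\ge\Delta^\alpha/C-C\Delta^2 .
\]
Since $\sigma_i-\sigma_j=O(\Delta)$, the correlation $\varrho$ of $\int Xd\pi_i$ and $\int Xd\pi_j$ is at most $1-\Delta^\alpha/C$.

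Put $x_i=(u+c\bar t_i)/\sigma_i$. On $E_i$ we have $\sigma_i^{-1}\int Xd\pi_i>x_i$, while Theorem \ref{inf} gives $\pk{E_i}\ge u^{-1}e^{-x_i^2/2-C\lambda}$. Adding the two normalized averages, we obtain
\[
\pk{E_i\cap E_j}\le\Psi\left(\min(x_i,x_j)\sqrt{\frac2{1+\varrho}}\right)\le\bigl(\pk{E_i}+\pk{E_j}\bigr)e^{C\lambda-u^2\Delta^\alpha/C}.
\]
Now $u^2T_u^\alpha\asymp\lambda^2$ and $T_u/\delta\asymp\lambda^2/\eta$, so
\[
\sum_{n>T_u/\delta}e^{C\lambda-u^2(n\delta)^\alpha/C}\le C\eta^{-1}\lambda^2e^{C\lambda-\lambda^2/C}\to0 .
\]
Therefore $\sum_{i<j<J}\pk{F_i\cap F_j}=o(\sum_{j<J}\pk{E_j})$ for fixed $\eta$. The Bonferroni inequality and \eqref{single} give the lower bound. \QED

\subsection{Proof of Corollary \ref{fbm}}
\underline{(i) $\alpha<1$.} Assumption B1 holds with $G(s,t)=(s^\alpha+t^\alpha)/2$. Indeed, if $\Var\int B_\alpha d\pi=0$, the spectral representation shows that $\pi-\pi(\R)\delta_0$ has zero Fourier transform, so $\pi=0$.

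Here $G_{ij}=0$ for $i,j\ge1$, so $M'=I$ and $\mathcal D=1$. Since $A_1=k/H$ and $\ip{x,x}=W/(2-\alpha)$, formula \eqref{E} gives $\mathcal E=kWr^{2-\alpha}/(H(2-\alpha))$.

The optimal measure was found in \cite{HN}. We verify it in the form \eqref{expl}. Let $y=m/r>1$ and $P=(y^2-1)^{\theta-1}$. The substitution $(y+x)(y+x')=y^2-1$ maps $[-1,1]$ onto itself. Together with \eqref{PSz} for $n=0$, it gives
\begin{gather*}
\ip{1,(y+x)^{\alpha-1}}=WP,\qquad (y^2-1)^\theta\ip{1,(y+x)^{-1}}=\ip{1,(y+x)^\alpha}=WQ+1/k,\\
(y^2-1)^\theta\int_{-1}^1\frac{|x_1-x|^\alpha}{y+x}w(x)dx=\frac{(y+x_1)^\alpha}{k},\qquad |x_1|\le1 .
\end{gather*}
The value $WQ+1/k$ comes from integrating the first identity in $y$.

For $\psi$ as in \eqref{expl} we get $\ip{\psi,1}=1$ and $\ip{\psi,|x_1-\cdot|^\alpha}=(y+x_1)^\alpha-Q$. Hence the potential is the constant $\frac12r^\alpha(Q+\ip{\psi,(y+x)^\alpha})$, which is $\sigma^2$ of \eqref{expl}. Likewise $\bar t=r\ip{\psi,y+x}$ is as stated.

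The minimum of $\psi$ is $\psi(1)=k((y-1)P-Q)$. It tends to $0$ as $y\downarrow1$ and has $y$-derivative $k(1-\alpha)P/(y+1)>0$. This proves B2. Differentiation gives
\[
\partial_a\sigma^2=\frac{HW}{2k}r^{\alpha-1}\psi(-1)^2,\qquad \partial_b\sigma^2=-\frac{HW}{2k}r^{\alpha-1}\psi(1)^2 .
\]
As $\psi(-1)>\psi(1)$, B3 holds for $T>0$; for $T=0$ it is clear. Now apply Theorem \ref{main} along subsequences on which $T_u$ converges.

\underline{(ii) $\alpha=1$.} We start as in the proof of \cite[Theorem 2.1]{DHJ}. The variable $\sup_{t\le\tau}(ct-B_1(t))$ has density
\[
\frac2{\sqrt\tau}\varphi\left(\frac{x-c\tau}{\sqrt\tau}\right)-2ce^{2cx}\Psi\left(\frac{x+c\tau}{\sqrt\tau}\right),\qquad x>0 .
\]
For bounded $\tau$ this is at most $CK_{c,\tau}\asymp\tau^{-1/2}$, and it equals $K_{c,\tau}\oo$ for $x=o(\sqrt\tau)$. Given $B_1(S)>u+cS$, the overshoot multiplied by $u/S$ converges with all moments to a unit exponential variable. By independence of increments,
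\[
p_u(S,S+\tau)\sim K_{c,\tau}\frac Su\Psi_u,\qquad \Psi_u:=\Psi\left(\frac{u+cS}{\sqrt S}\right),
\]
whenever $\tau$ is bounded and $u^2\tau\to\infty$. For small $\eta>0$,
\[
p_u(S,S+T_u)\le\PS(u,T_u)\le p_u(S,S+(1-\eta)T_u)+\pk{\sup_{t\le S-\eta T_u}(B_1(t)-ct)>u}.
\]
By the explicit law of the supremum, the last term is at most $Ce^{-\eta u^2T_u/C}\Psi_u=o((u^2T_u)^{-1/2}\Psi_u)$. Let $\eta\to0$.

\underline{(iii) $\alpha>1$.} The upper bound follows from \cite[Corollary 3.5(iii)]{DHJ}, which is the same assertion for $u^2T_u\to0$, since shortening the delay increases $\PS$. For the lower bound we regress on $B_\alpha(S)$, as in \cite[Section 3]{DHN}.

Let $T_0=\sup T_u$ and write $B_\alpha(S+t)=g(t)B_\alpha(S)+V(t)$ on $[0,T_0]$, with $V$ independent of $B_\alpha(S)$. The covariance formula gives $g(t)\ge1+t/C$. For $\beta\in(1/2,\alpha/2)$ we have $|V(t)|\le\chi t^\beta$ with $\chi$ a finite function of $V$. If $B_\alpha(S)>u+cS+\eta/u$ and $u$ is large, then
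\[
-R_u(S+t)\ge\frac\eta u+\Bigl(\frac uC-c\Bigr)t-\chi t^\beta\ge\frac\eta u-C\chi^{\frac1{1-\beta}}u^{-\frac\beta{1-\beta}}.
\]
The right side is positive with probability tending to $1$. So $\PS(u,T_u)\ge e^{-\eta/S^\alpha}\Psi((u+cS)/S^{\alpha/2})\oo$, and we let $\eta\to0$. \QED

\subsection{Proof of Corollary \ref{pick}}
Take $X=B_\alpha$, $S=1$ and $T_u=2^{1/\alpha}Lu^{-2/\alpha}$, so that $ur^H=\ell$. For fixed $L$, \cite[Corollary 3.5(i)]{DHJ} states that
\[
\mathcal P_1(u,T_u)\sim\alpha^{-1}2^{1-1/\alpha}\widetilde{\mathcal H}_\alpha(L)u^{2/\alpha-2}\Psi(u+c).
\]
Given $L_n\to\infty$, choose $u_n\ge e^{L_n}$ so large that this relation holds along $(L_n,u_n)$. Theorem \ref{main} applies along the same sequence. By Lemma \ref{matrix}(ii),
\[
\frac{(u+c\bar t)^2}{2\sigma^2}=\frac{(u+c)^2}2+\frac{\ell^2}{4kW}+o(1),\qquad N(\psi)\lambda^\gamma=N(\ell/W)+o(1).
\]
By \eqref{da}, $\partial_a\sigma^2/\partial_m\sigma^2\sim(\ell/u)^{2-2/\alpha}/(4kW)$. Comparing the two asymptotics gives the claim. \QED

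\section{Appendix}
Call a family of functions in $C^\infty[-1,1]$ \emph{admissible} if it is bounded in every $C^l$ and bounded below by a positive constant.

\begin{lem}\label{key}
There are $\kappa_\alpha,\mathcal C_\alpha\in(0,\infty)$ such that, uniformly for $\mu=\lambda\psi$ with $\psi$ in an admissible family,
\[
Z(\mu)=\mathcal C_\alpha\bigl(\mu(-1)\mu(1)\bigr)^{-\theta^2/2}e^{-\kappa_\alpha N(\mu)}\bigl(1+O(\lambda^{-\ve})\bigr),\qquad\lambda\to\infty .
\]
\end{lem}

The proof needs four lemmas. We write $\nu_\mu$ for the probability measure $Z(\mu)^{-1}e^{-\ip{\mu,Y}}1_{\{Y\ge0\}}\Q(dY)$.

\begin{lem}\label{four}
Let $f_1,\dots,f_4$ be nonnegative Borel functionals of bounded measurable functions on $[-1,1]$, with the uniform norm. Assume that they are continuous at $\Q$-almost every $Y$ and bounded by $Ce^{-\inf|Y|/C}$. If $f_1(Y)f_2(Y')\le f_3(Y\vee Y')f_4(Y\wedge Y')$ for all $Y,Y'$, then $\Q[f_1]\Q[f_2]\le\Q[f_3]\Q[f_4]$.
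\end{lem}
\begin{proof}
By the spectral representation, the Cameron--Martin space of two-sided fBm with $\alpha<1$ consists of the continuous $f$ with $f(0)=0$ and
\[
\mathcal I(f)=\mathrm{const}\iint_{\R^2}\frac{(f(x)-f(x'))^2}{|x-x'|^{2+\alpha}}dx\,dx'<\infty ,
\]
and $\mathcal I$ is the squared norm. Hence under $\Q$ the vector $(Y(x_1),\dots,Y(x_n))$ has a Lebesgue density $g(\mathbf y)$ proportional to $\exp(-\frac12\min\{\mathcal I(f):f(x_i)=y_i\})$, where $f(0)$ is now free.

Comparing integrands shows $\mathcal I(f\vee \tilde f)+\mathcal I(f\wedge \tilde f)\le\mathcal I(f)+\mathcal I(\tilde f)$. Thus $g(\mathbf y)g(\mathbf y')\le g(\mathbf y\vee\mathbf y')g(\mathbf y\wedge\mathbf y')$. The four functions theorem \cite[Theorem 2.1]{KR} is the assertion of the lemma for Lebesgue measure on $\R^n$ and arbitrary nonnegative Borel functions. Applied to $f_ig$, it proves the claim with $Y$ replaced by its step interpolation on a grid. Refine the grid and use dominated convergence, noting that $\inf|Y|\ge|z|-\|B_\alpha\|_\infty$.
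\end{proof}
The indicators used below are continuous almost everywhere, since $z$ has Lebesgue law.

\begin{lem}\label{flat}
If $\mu\ge\lambda\ge1$, then $\nu_\mu[\|Y\|_\infty^2]\le C\lambda^{-\ve}$, with $C,\ve$ depending only on $\alpha$.
\end{lem}
\begin{proof}
Put $\|Y\|_1=\ip{1,|Y|}$, and let $\nu^*$ be the probability measure proportional to $e^{-\lambda\|Y\|_1}\Q(dY)$. We first prove the bound for $\nu^*$.

We have $\pk{\|B_\alpha\|_\infty\le\delta}\ge\exp(-C\delta^{-1/H})$ for $\delta\le1$, see \cite{MR}. Taking $\delta=\lambda^{\gamma-1}$ and $|z|\le\delta$ gives $\Q[e^{-\lambda\|Y\|_1}]\ge e^{-C\lambda^\gamma}$. Hence $\nu^*[e^{\lambda\|Y\|_1/2}]\le e^{C\lambda^\gamma}$, and therefore $\nu^*[\|Y\|_1^2]\le C\lambda^{2\gamma-2}$.

Let $[Y]$ be the H\"older seminorm of order $H/2$. The function $f\mapsto\int e^{-\lambda\|z+f\|_1}dz$ is even, and it is log-concave by Pr\'ekopa's theorem. By the Gaussian correlation inequality \cite{Roy}, symmetric convex sets are nonnegatively correlated under a centered Gaussian measure. Applying this to level sets, we get $\nu^*([Y]\le t)\ge\pk{[B_\alpha]\le t}$, so $\nu^*[[Y]^2]\le C$. For $\delta\le1$ we have $\|Y\|_\infty\le\delta^{-1}\|Y\|_1+\delta^{H/2}[Y]$. The choice $\delta=\lambda^{(\gamma-1)/2}$ gives
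\[
h^2:=2\nu^*[\|Y\|_\infty^2]\le C\lambda^{-\ve}.
\]

For $t>0$ apply Lemma \ref{four} to
\begin{align*}
f_1&=e^{-\ip{\mu,Y}}1_{\{Y\ge0,\ \sup Y>h+t\}},&f_2&=e^{-\lambda\|Y-h\|_1}1_{\{Y\ge0\}},\\
f_3&=e^{-\lambda\|Y-h\|_1}1_{\{\sup Y>h+t\}},&f_4&=e^{-\ip{\mu,Y}}1_{\{Y\ge0\}}.
\end{align*}
The hypothesis holds because $y\mapsto\mu(x)y-\lambda|y-h|$ is nondecreasing. Since $\Q$ is invariant under adding constants,
\[
\nu_\mu(\sup Y>h+t)\,\nu^*(Y\ge-h)\le\nu^*(\sup Y>t).
\]
The second factor on the left is at least $1/2$. Integration in $t$ gives $\nu_\mu[\|Y\|_\infty^2]\le4h^2$.
\end{proof}

The next lemma is the source of the exponent $\theta^2$.

\begin{lem}\label{trace}
Let $q\in C^\infty[-1,1]$, $v=(1-x^2)q$, $Df=vf'-Hv'f$ and $D_{ij}=\ip{\mathsf p_i,D\mathsf p_j}$. Then $\sum_j|D_{ij}|=O(1+i)$, and
\[
\operatorname{tr}D:=\sum_{i\ge0}D_{ii}=-\frac{\theta^2}4\bigl(v'(-1)+v'(1)\bigr),
\]
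the series converging absolutely. The matrix $K_{ij}=A_iD_{ij}+A_jD_{ji}$ is bounded on $\ell^2$, with norm at most $C\|q\|_{C^l}$ for some fixed $l$.
\end{lem}
\begin{proof}
The map $f\mapsto f(\cos\omega)\sin^{-H}\omega$ is an isometry from $L^2(w)$ onto $L^2(0,\pi)$. It sends $\mathsf p_n$ to an eigenfunction of
\[
\mathcal L=-\partial_\omega^2+H(1+H)\sin^{-2}\omega
\]
with eigenvalue $s_n^2$, where $s_n=n-H$; see \cite[Section 4.7]{Sz}. With $V(\omega)=-q(\cos\omega)\sin\omega$, it sends $D$ to
\[
V\partial_\omega-HV'=\mathcal A-\theta g,\qquad \mathcal A=V\partial_\omega+\tfrac12V',\qquad g=V' .
\]
As a function of $x$, $g=v'+xq$ is smooth and $g(\pm1)=v'(\pm1)/2$. The operators $\mathcal L$ and $\mathcal A$ preserve the image of $C^\infty[-1,1]$. On it they are symmetric and antisymmetric respectively, as the boundary terms vanish for $H<1/2$.

Direct differentiation gives
\[
\mathcal L\mathcal A-\mathcal A\mathcal L=g\mathcal L+\mathcal Lg+e,\qquad e=\tfrac12V'''-2H(1+H)q'(\cos\omega),
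\]
and $e$ is again smooth in $x$. For the matrix entries this means
\begin{equation}\label{comm}
(s_i^2-s_j^2)\mathcal A_{ij}=(s_i^2+s_j^2)g_{ij}+e_{ij}.
\end{equation}
Together with \eqref{jack}, this bounds $\sum_j|D_{ij}|$ as claimed. On the diagonal it gives
\begin{equation}\label{diag}
D_{ii}=-\theta g_{ii}=\frac{\theta e_{ii}}{2s_i^2}.
\end{equation}
So the trace converges absolutely. The entries $K_{ii}$ are bounded, because $A_i\asymp i^{2\theta}$ and $\theta<1$.

For $i>j$, \eqref{comm} yields
\[
K_{ij}=\beta_{ij}g_{ij}+\frac{\beta_{ij}+\theta(A_i+A_j)}{s_i^2+s_j^2}e_{ij},\qquad
\beta_{ij}=(A_i+A_j)\left(\frac{A_i-A_j}{A_i+A_j}\cdot\frac{s_i^2+s_j^2}{s_i^2-s_j^2}-\theta\right).
\]
We claim that $\beta_{ij}=O((i-j)^2)$. For $i>2j$ this follows from $\beta_{ij}=O(A_i)$. For $j<i\le2j$ let $\tau=\ln(s_i/s_j)\asymp(i-j)/j$. The recursion
\[
\frac{A_{n+1}}{A_n}=\frac{s_n+\frac12+\theta}{s_n+\frac12-\theta},\qquad n\ge1,
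\]
gives $\frac12\ln(A_i/A_j)=\theta\tau+O(\tau j^{-2})$. The bracket in $\beta_{ij}$ is therefore
\[
\frac{\tanh(\theta\tau+O(\tau j^{-2}))}{\tanh\tau}-\theta=O\bigl((i-j)^2/j^2\bigr),
\]
which proves the claim. By \eqref{jack}, $|K_{ij}|\le C\|q\|_{C^l}(1+|i-j|)^{-2}$, and the Schur test bounds $K$.

It remains to show that $\sum_ig_{ii}=\frac\theta2(g(-1)+g(1))$. By \eqref{diag} both sides are continuous in $q\in C^3$, so we may take $q$ polynomial. Then $g=V'$ is a combination of Chebyshev polynomials $\mathsf T_l(\cos\omega)=\cos l\omega$ with $l\ge1$. For $g=\mathsf T_l$ with $l$ odd, both sides vanish by parity. Let $l$ be even.

Let $\mathsf J$ be the Jacobi matrix of $(\mathsf p_i)$ and $\mathsf J_n$ its upper left $n\times n$ block. The eigenvalues $x_1,\dots,x_n$ of $\mathsf J_n$ are the zeros of $\mathsf p_n$. For $n>l$, the difference $\sum_{i<n}\mathsf T_l(\mathsf J)_{ii}-\operatorname{tr}\mathsf T_l(\mathsf J_n)$ is a fixed polynomial in the entries $\mathsf J_{i,i+1}$ with $|i-n|\le l$. These entries tend to $1/2$. So the limit of the difference can be computed from the weight $(1-x^2)^{-1/2}$, for which the two terms are $1/2$ and $0$.

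By the trigonometric expansion of Gegenbauer polynomials \cite[Section 4.9]{Sz}, with $(\cdot)_i$ the rising factorial,
\[
\prod_{j=1}^n(1-2x_jz+z^2)=\sum_{i=0}^n\frac{(-H)_i}{i!}\,\frac{(-H)_{n-i}\,n!}{(-H)_n\,(n-i)!}z^{2i}\longrightarrow(1-z^2)^H
\]
coefficientwise. The logarithm of the left side is $-2\sum_{i\ge1}i^{-1}z^i\operatorname{tr}\mathsf T_i(\mathsf J_n)$. Hence $\operatorname{tr}\mathsf T_l(\mathsf J_n)\to H$, and $\sum_ig_{ii}=\frac12+H=\theta$, as required.
\end{proof}

\begin{lem}\label{ward}
Let $\mu/\lambda$ range over an admissible family and $\eta$ over a bounded subset of $C^\infty[-1,1]$. If $\int_{-1}^1\eta\,(\mu w)^\gamma dx=0$, then
\[
\nu_\mu[\ip{\mu\eta,Y}]=\frac{\theta^2}2\bigl(\eta(-1)+\eta(1)\bigr)+O(\lambda^{-\ve}).
\]
\end{lem}
\begin{proof}
Put $\rho=(\mu w)^\gamma$ and $v(x)=\gamma\rho(x)^{-1}\int_{-1}^x\eta\rho$. Since $\theta\gamma<1$, rescaling the integral to $[0,1]$ shows that $v/(1+x)$ is smooth near $-1$. As $\int_{-1}^1\eta\rho=0$, the same holds for $v/(1-x)$ near $1$. So $v=(1-x^2)q$ with $q$ bounded in $C^\infty$.

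Let $D$ be as in Lemma \ref{trace}, and $D^*$ its adjoint for $\ip{\cdot,\cdot}$. We have
\[
\eta=(1+H)v'+v\frac{(\mu w)'}{\mu w},\qquad\text{hence}\qquad D^*\mu=-\mu\eta,\qquad \eta(\pm1)=\tfrac12v'(\pm1).
\]
Let $\phi_\tau$ be the flow of $v$ on $[-1,1]$, and $U_\tau Y=(\phi_\tau')^{-H}\,Y\circ\phi_\tau$. This is a group with generator $D$, and it preserves $\{Y\ge0\}$. The adjoints $U_\tau^*$ preserve smoothness and strict positivity, because $w\circ\phi_\tau/w$ is smooth and positive on $[-1,1]$.

Consider $F(Y)=F_0(\ip{f_1,Y},\dots,\ip{f_n,Y})$ with $F_0\in C_c^\infty(\R^n)$, $f_i$ smooth and $f_1>0$. On its support $|z|\le C(1+\|B_\alpha\|_\infty)$, so all integrals below are finite. With $\partial_i=\partial/\partial\xi_i$,
\[
\frac d{d\tau}\Q[F\circ U_\tau]\Big|_{\tau=0}=\sum_{i,j}D_{ij}\Q[\xi_j\partial_iF].
\]
The series converges absolutely, since $\partial_iF$ decays faster than every power of $i$. Integration by parts gives $\Q[\xi_j\partial_iF]=\Q[(A_i\xi_i\xi_j-\delta_{ij})F]$. We sum over increasing squares of indices. By Lemma \ref{trace} and dominated convergence, the derivative equals $\Q[F\mathfrak b]$, where
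\[
\mathfrak b=\tfrac12\xi^\top K\xi-\operatorname{tr}D=-\operatorname{tr}D+O(\|Y\|_\infty^2).
\]
The class of such $F$ is stable under composition with $U_s$, so
\[
\Q[F\circ U_\tau]-\Q[F]=\int_0^\tau\Q[(F\circ U_s)\mathfrak b]\,ds .
\]

Both sides integrate $F$ against signed measures which are finite on each set $\{|\xi_0|\le R\}$. The $\xi_i$ generate the Borel $\sigma$-field, so these measures coincide. By dominated convergence we may thus take $F=e^{-\ip{\mu,Y}}1_{\{Y\ge0\}}$, for which $\Q[F\circ U_\tau]=Z(U_\tau^*\mu)$. Differentiation at $\tau=0$ gives $\nu_\mu[\ip{\mu\eta,Y}]=\nu_\mu[\mathfrak b]$. Now apply Lemmas \ref{flat} and \ref{trace}.
\end{proof}

{\bf Proof of Lemma \ref{key}:} Set
\[
\Phi(\mu)=\ln Z(\mu)+\frac{\theta^2}2\ln\bigl(\mu(-1)\mu(1)\bigr),
\]
and define a continuous function $f$ on $(0,\infty)$ by $f(N(\lambda))=\Phi(\lambda)$ for constants $\lambda>0$.

\underline{Step 1: reduction to $f$.} Given $\mu$, let $\lambda'$ be the constant with $N(\lambda')=N(\mu)$. Put $\mu_\tau=((1-\tau)\mu^\gamma+\tau\lambda'^\gamma)^{1/\gamma}$ for $\tau\in[0,1]$. The functions $\mu_\tau/\lambda$ form an admissible family, and $N(\mu_\tau)$ does not depend on $\tau$. So Lemma \ref{ward} applies to $\mu_\tau$ and $\eta=\partial_\tau\ln\mu_\tau$, and gives $\partial_\tau\Phi(\mu_\tau)=O(\lambda^{-\ve})$. Hence
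\begin{equation}\label{red}
\Phi(\mu)=f(N(\mu))+O(\lambda^{-\ve}).
\end{equation}

\underline{Step 2: decoupling.} Fix nonzero smooth $\chi_1,\chi_2\ge0$ with disjoint supports in $(-1,1)$. Let $\mu_i=\lambda b_i\chi_i$ with $b_i\ge0$ bounded. We claim that
\begin{equation}\label{dec}
Z(\lambda+\mu_1+\mu_2)Z(\lambda)=Z(\lambda+\mu_1)Z(\lambda+\mu_2)\bigl(1+O(\lambda^{-\ve})\bigr).
\end{equation}
The lower bound holds without error. It follows from Lemma \ref{four}, applied to the integrands of $Z(\lambda+\mu_1)$, $Z(\lambda+\mu_2)$, $Z(\lambda)$, $Z(\lambda+\mu_1+\mu_2)$ in this order.

For the upper bound, fix a smooth $\phi\ge0$ equal to $0$ on the support of $\chi_1$ and to $1$ on the support of $\chi_2$. Take
\begin{align*}
f_1&=e^{-\ip{\lambda,Y}}1_{\{0\le Y\le1\}},&f_2&=e^{-\ip{\lambda+\mu_1+\mu_2,Y}}1_{\{Y\ge\phi\}},\\
f_3&=e^{-\ip{\lambda+\mu_2,Y}}1_{\{Y\ge\phi\}},&f_4&=e^{-\ip{\lambda+\mu_1,Y}}1_{\{Y\ge0\}}.
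\end{align*}
If $Y\le1$ and $Y'\ge\phi$, then $Y\vee Y'=Y'$ on the support of $\chi_2$. So Lemma \ref{four} applies.

The function $A\phi=\sum A_n\ip{\phi,\mathsf p_n}\mathsf p_n$ is smooth. The Cameron--Martin formula gives
\[
\Q[e^{-\ip{\mu,Y}};Y\ge\phi]=e^{-\ip{\mu,\phi}-\ip{A\phi,\phi}/2}Z(\mu+A\phi).
\]
Since $\ip{\mu_1,\phi}=0$, the exponential factors cancel, and we obtain
\[
\nu_\lambda(Y\le1)\,Z(\lambda)\,Z(\lambda+\mu_1+\mu_2+A\phi)\le Z(\lambda+\mu_2+A\phi)\,Z(\lambda+\mu_1).
\]
By Lemma \ref{flat}, $\nu_\lambda(Y\le1)=1-O(\lambda^{-\ve})$. By the same lemma, for $\mu\ge\lambda$ and $\tau\in[0,1]$,
\[
\partial_\tau\ln Z(\mu+\tau A\phi)=-\nu_{\mu+\tau A\phi}[\ip{A\phi,Y}]=O(\lambda^{-\ve}).
\]
This proves \eqref{dec}.

\underline{Step 3: $f$ is asymptotically affine.} Let $n=N(\lambda)$ and $n_1,n_2\in[0,n]$. We can choose bounded $b_i$ with $N(\lambda+\mu_i)=n+n_i$. The supports are disjoint, so $N(\lambda+\mu_1+\mu_2)=n+n_1+n_2$. By \eqref{red} and \eqref{dec}, for large $n$,
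\[
|f(n+n_1+n_2)-f(n+n_1)-f(n+n_2)+f(n)|\le Cn^{-\ve}.
\]
Summing over dyadic ranges of $n$, we see that $f(n+h)-f(n)$ has a limit as $n\to\infty$, and differs from it by at most $Cn^{-\ve}$ for $0\le h\le n$. The limit is additive and continuous in $h$, so it equals $-\kappa_\alpha h$ for some $\kappa_\alpha\in\R$.

It follows that $f(t)+\kappa_\alpha t$ oscillates by at most $Cn^{-\ve}$ on $[n,2n]$. A second dyadic summation gives
\[
f(n)=-\kappa_\alpha n+\ln\mathcal C_\alpha+O(n^{-\ve})
\]
for some $\mathcal C_\alpha\in(0,\infty)$. With \eqref{red} this is the asserted formula.

Finally, for each $l$ we have $\ip{1,|Y|}\ge(|\xi_0|+\dots+|\xi_{l-1}|)/C_l$, and these coordinates have a bounded joint density under $\Q$. Hence $Z(\lambda)=O(\lambda^{-l})$ for every $l$, which forces $\kappa_\alpha>0$. \QED

\begin{thebibliography}{99}
\bibitem{AMS} R.~J. Adler, E. Moldavskaya and G. Samorodnitsky. On the existence of paths between points in high level excursion sets of Gaussian random fields. \emph{Ann. Probab.} 42 (2014).
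\bibitem{CS} A. Chakrabarty and G. Samorodnitsky. Asymptotic behaviour of high Gaussian minima. \emph{Stochastic Process. Appl.} 128 (2018).
\bibitem{DW} A. Dassios and S. Wu. Parisian ruin with exponential claims. Preprint, 2008.
\bibitem{DHJ} K. D\c{e}bicki, E. Hashorva and L. Ji. On Parisian ruin over a finite-time horizon. \emph{Sci. China Math.} 59 (2016). arXiv:1504.07061.
\bibitem{DHM} K. D\c{e}bicki, E. Hashorva and Z. Michna. Distributional and extremal behaviour of Brownian motion with exponential resetting. arXiv:2603.03050.
\bibitem{DHN2} K. D\c{e}bicki, E. Hashorva and S. Novikov. Expected infimum and persistence probabilities of log-normal stationary Brown--Resnick processes. arXiv:2609.12321.
\bibitem{DHN} K. D\c{e}bicki, E. Hashorva and S. Novikov. Tail behaviour of infimum of Gaussian processes. arXiv:2611.11285.
\bibitem{HN} E. Hashorva and S. Novikov. High minima of Gaussian processes: overshoots and minimizer locations. arXiv:2607.20714.
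\bibitem{ISN} P. Ievlev, T. Shashkov and S. Novikov. Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels. arXiv:2607.16502.
\bibitem{Joh} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91 (1998).
\bibitem{KR} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10 (1980).
\bibitem{LCP} R. Loeffen, I. Czarna and Z. Palmowski. Parisian ruin probability for spectrally negative L\'evy processes. \emph{Bernoulli} 19 (2013).
\bibitem{Mo} C. M\"onch. Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion. arXiv:2607.21374.
\bibitem{MR} D. Monrad and H. Rootz\'en. Small values of Gaussian processes and functional laws of the iterated logarithm. \emph{Probab. Theory Related Fields} 101 (1995).
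\bibitem{Nov} S. Novikov. Parisian ruin of locally self-similar Gaussian processes. arXiv:2604.00916.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}. \"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen. \emph{J. Reine Angew. Math.} 165 (1931).
\bibitem{PR} S. Popov and B. R\'ath. On decoupling inequalities and percolation of excursion sets of the Gaussian free field. \emph{J. Stat. Phys.} 159 (2015).
\bibitem{Roy} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014).
\bibitem{Sz} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., 1975.
\bibitem{WCS} Z. Wu, A. Chakrabarty and G. Samorodnitsky. High minima of non-smooth Gaussian processes. \emph{Electron. Commun. Probab.} 24 (2019). arXiv:1902.10894.
\end{thebibliography}
\end{document}
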